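\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemme}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]

\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Wp}{\dot{W}^{1,p}}
\newcommand{\dW}{\delta_{1,p}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\psh}[2]{\langle #1,#2\rangle}

\title[Short proofs for Sobolev spaces between manifolds]{Short proofs for colocal weak derivatives and Sobolev spaces between manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58D15 (46E35, 46T10)}
\keywords{Colocal weak derivative; difference quotient; absolute continuity on lines; Sobolev map; concordant distance; completeness.}

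\begin{document}

\begin{abstract}
We give elementary proofs of the basic results of Convent and Van Schaftingen on intrinsic Sobolev maps. The colocal weak derivative is obtained from difference quotients. The agreement with the embedded and the metric definitions comes from restricting maps to lines. The completeness of the Sobolev space and the description of its convergent sequences follow from dominated convergence. No smoothing of Lipschitz maps and no weak compactness theorem is needed.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Variational problems for maps between Riemannian manifolds \(M\) and \(N\) are usually posed in the space
\begin{equation}\label{eqEmbedded}
 \bigl\{u : M \to N : \iota \circ u \in W^{1,1}_{\mathrm{loc}}(M,\R^\nu) \text{ and } \abs{D(\iota \circ u)} \in L^p(M)\bigr\},
\end{equation}
where \(\iota : N \to \R^\nu\) is an isometric embedding \cite{nash}. One may instead test \(u\) against Lipschitz functions on \(N\) \cite{ambrosio,reshetnyak}. This describes the same maps \cite{ht}, but it does not by itself provide a derivative, and the distances considered in that setting are not complete \cite{chiron}.

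Convent and Van Schaftingen \cite{cvs} test \(u\) against the functions \(f \in C^1_c(N,\R)\), and call it \emph{colocally weakly differentiable} when all the functions \(f \circ u\) are weakly differentiable. Their main result consists of three statements, one for each layer of structure on the manifolds:
\begin{enumerate}[(A)]
\item such a map has exactly one derivative \(Du : TM \to TN\) that satisfies the chain rule (proposition~\ref{propExistence});
\item the norm \(\abs{Du}\) can be recovered from the compositions \(f \circ u\), and the space \(\Wp(M,N)\) defined by \(\abs{Du} \in L^p(M)\) agrees with the embedded and the metric ones (propositions~\ref{propNorm} and~\ref{propEquivalence});
\item this space is complete for the distances \(\norm{d(Du,Dv)}_{L^p}\) with \(d\) concordant, and their convergent sequences have a common description (propositions~\ref{propComplete} and~\ref{propConvergence}).
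\end{enumerate}
These statements are quoted from \cite{cvs} in later work \cite{cvs2,bastug}. A differential for maps into metric spaces, compatible with the colocal one, has been built with the theory of normed modules \cite{gps}.

\medbreak

Our aim is to prove (A), (B) and (C) directly. Apart from Lebesgue integration, we only use the fundamental theorem of calculus for weakly differentiable functions along lines.

For (A), the formula for \(Du\) is forced; it is that of \cite{cvs} and, when \(N = \R\), of \cite{bbggpv}. It is verified in \cite{cvs} by extending both a chart and its inverse, applying the chain rule and the locality of weak derivatives, and gluing. We replace these steps by the classical computation with difference quotients.

For (B), the proof in \cite{cvs} smooths Lipschitz maps on \(N\) with a control on their constant, and passes to the limit by weak compactness in \(L^1\). We observe instead that on almost every line \(u\) is a continuous curve in the one-point compactification of \(N\), and that a curve of finite length cannot reach the point at infinity. Restriction to lines is a classical way to chain rules \cite{mm}. The closest argument that we know is due to Bousquet, Ponce and Van Schaftingen \cite[lemma 2.2]{bpvs}, for maps already known to belong to the space \eqref{eqEmbedded}. The test maps that detect \(\abs{Du}\) are a condensed form of \cite[lemmas 2.3 and 2.4]{cvs}.

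For (C), completeness is deduced in \cite{cvs} from a weak closure theorem, whose proof uses measure-valued derivatives, weak compactness and (B). We note that the classical Riesz--Fischer argument dominates the derivatives, after which the definition of \(Du\) is enough. The same domination lets us replace the Balder--Visintin criterion \cite{balder,visintin} by the expansion of a square, as in the Radon--Riesz theorem.

\medbreak

Our references are to the December 2013 preprint of \cite{cvs}. We make explicit two hypotheses without which its statements are false: \(N\) has to be complete when \(u\) is composed with Lipschitz maps, and the distance \(d\) has to induce the topology. Counterexamples are given below. The other results of \cite{cvs}, such as approximate differentiability, compactness and weak closure, are neither used nor reproved.

\numberwithin{equation}{section}

\section{The colocal weak derivative}

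Let \(M\) and \(N\) be second countable Hausdorff \(C^1\) manifolds of positive dimensions \(m\) and \(n\). Measurability, negligible sets, local integrability and weak derivatives on \(M\) are defined through charts, and maps that agree almost everywhere are identified. We write \(E = T^*M \otimes TN\) for the bundle over \(M \times N\) with fibres \(\Lin(T_xM,T_yN)\). A \emph{bundle morphism covering} \(u : M \to N\) is a map \(\upsilon : M \to E\) such that \(\upsilon(x) \in \Lin(T_xM,T_{u(x)}N)\) for each \(x \in M\).

\begin{de}
A measurable map \(u : M \to N\) is \emph{colocally weakly differentiable} when \(f \circ u\) is weakly differentiable for all \(f \in C^1_c(N,\R)\). A \emph{colocal weak derivative} of \(u\) is a measurable bundle morphism \(Du\) covering \(u\) such that, for each of these functions,
\begin{equation}\label{eqChain}
 D(f \circ u) = Df \circ Du \qquad \text{almost everywhere.}
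\end{equation}
It is \emph{bilocally integrable} when, for every chart \(\varphi : U \subseteq N \to \R^n\) and every compact set \(K \subset U\), the map equal to \(D\varphi \circ Du\) on \(u^{-1}(K)\) and to \(0\) elsewhere is locally integrable.
\end{de}

\begin{propo}[Existence, uniqueness and chain rule]\label{propExistence}
Every colocally weakly differentiable map \(u : M \to N\) has exactly one colocal weak derivative. This derivative is bilocally integrable, and \eqref{eqChain} holds for every \(f \in C^1(N,\R)\) such that \(f \circ u\) is weakly differentiable.
\end{propo}

Multiplying charts by cut-off functions, we fix for the whole paper a countable open cover \((U_i)_{i \in \N}\) of \(N\) and maps \(\varphi_i \in C^1_c(N,\R^n)\) such that \(\varphi_i\vert_{U_i}\) is a chart.

\begin{proof}
A colocal weak derivative has to satisfy
\begin{equation}\label{eqFormula}
 Du = D\varphi_i(u)^{-1} \circ D(\varphi_i \circ u)
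\end{equation}
almost everywhere on \(u^{-1}(U_i)\), so it is unique. We define \(Du(x)\) by \eqref{eqFormula}, using the first index \(i\) such that \(u(x) \in U_i\). This gives a measurable bundle morphism covering \(u\).

Let \(f \in C^1(N,\R)\) be such that \(f \circ u\) is weakly differentiable. Fix \(i\), and set \(\varphi = \varphi_i\), \(A = u^{-1}(U_i)\) and \(F = f \circ (\varphi\vert_{U_i})^{-1}\). Since \(DF(\varphi(y)) = Df(y) \circ D\varphi(y)^{-1}\) for \(y \in U_i\), it suffices to show that
\begin{equation}\label{eqLocalChain}
 D(f \circ u) = DF(\varphi \circ u) \circ D(\varphi \circ u) \qquad \text{almost everywhere on } A.
\end{equation}
We work in a chart of \(M\) and fix a basis vector \(e \in \R^m\). The map \(v = (f \circ u, \varphi \circ u)\) is weakly differentiable, so \(v(\cdot + te) - v = \int_0^t Dv(\cdot + se)[e]\,ds\). By the continuity of translations in \(L^1\), as \(t \to 0\),
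\[
 \frac{v(\cdot + te) - v}{t} \to Dv[e] \qquad \text{and} \qquad \chi_A(\cdot + te) \to \chi_A \qquad \text{in } L^1_{\mathrm{loc}}.
\]
Along some sequence \(t_\ell \to 0\), both convergences hold at almost every point. If \(x \in A\) is such a point, then \(x + t_\ell e \in A\) for large \(\ell\), and thus
\[
 f(u(x + t_\ell e)) = F\bigl(\varphi(u(x + t_\ell e))\bigr) = F\bigl(\varphi(u(x)) + t_\ell\, D(\varphi \circ u)(x)[e] + o(t_\ell)\bigr).
\]
Subtracting \(f(u(x)) = F(\varphi(u(x)))\), dividing by \(t_\ell\) and letting \(\ell \to \infty\), we get \eqref{eqLocalChain} at \(x\) in the direction \(e\). This proves \eqref{eqChain}, and in particular the existence.

Finally, any chart agrees near a compact subset \(K\) of its domain with some \(\tilde\varphi \in C^1_c(N,\R^n)\), and \(D\tilde\varphi \circ Du = D(\tilde\varphi \circ u)\) is locally integrable.
\end{proof}

\section{Sobolev maps into a Riemannian manifold}

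From now on \(M\) and \(N\) are Riemannian and \(p \in [1,\infty)\). We denote by \(\abs{\xi}\) the Hilbert--Schmidt norm of a linear map, by \(\abs{\xi}_{\Lin}\) its operator norm, and by \(\abs{f}_{\Lip}\) the Lipschitz constant of a map for the geodesic distance \(d_N\). Distances may take the value \(\infty\). Since \(d_N\) is an infimum of lengths, \(\abs{f}_{\Lip} = \sup_N \abs{Df}_{\Lin}\) when \(f\) is of class \(C^1\).

\begin{de}
The space \(\Wp(M,N)\) consists of the colocally weakly differentiable maps \(u : M \to N\) with \(\abs{Du} \in L^p(M)\).
\end{de}

\subsection{The norm of the derivative}

\begin{propo}[Characterization by composition]\label{propNorm}
Let \(k \ge \min(m,n)\), and let \(u : M \to N\) and \(w : M \to [0,\infty)\) be measurable. The following are equivalent, all inequalities being understood almost everywhere:
\begin{enumerate}[(i)]
\item \(u\) is colocally weakly differentiable and \(\abs{Du} \le w\);
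\item for all \(f \in C^1_c(N,\R^k)\), \(f \circ u\) is weakly differentiable and \(\abs{D(f \circ u)} \le \abs{Df(u)}_{\Lin}\, w\);
\item for all \(f \in C^1_c(N,\R^k)\), \(f \circ u\) is weakly differentiable and \(\abs{D(f \circ u)} \le \abs{f}_{\Lip}\, w\).
\end{enumerate}
If they hold, if \(N\) is complete and if \(w \in L^1_{\mathrm{loc}}(M)\), then the conclusion of \textup{(iii)} holds for every Lipschitz map \(f\) from \(N\) to a Euclidean space.
\end{propo}

The last assertion is stated in \cite[proposition 2.1]{cvs} without completeness, but this hypothesis cannot be dropped. Take \(M = (-1,1)\), \(N = (0,1)\) and \(u(x) = x - \lfloor x \rfloor\) for \(x \ne 0\). For \(f \in C^1_c(N,\R)\), the function \(f \circ u\) vanishes near \(0\), so (i) holds with \(w = 1\). Yet the composition of \(u\) with the inclusion \(N \subset \R\) has a jump.

The equivalence rests on a pointwise formula for the norm.

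\begin{lemme}[Norming maps]\label{lemNorming}
If \(k \ge \min(m,n)\), there is a countable set \(\mathcal{F} \subset C^1_c(N,\R^k)\) of maps with \(\abs{f}_{\Lip} \le 1\) such that \(\abs{\xi} = \sup_{f \in \mathcal{F}} \abs{Df \circ \xi}\) for every \(\xi \in E\).
\end{lemme}

\begin{proof}
We may let \(\mathcal{F}\) consist of all the maps \(f \in C^1_c(N,\R^k)\) with \(\abs{f}_{\Lip} \le 1\), because their derivatives form a separable set for the uniform convergence on compact sets. The supremum is clearly at most \(\abs{\xi}\).

Given \(\xi \in \Lin(T_xM,T_yN)\), take a chart \(\varphi\) such that \(\varphi(y) = 0\) and \(D\varphi(y)\) is an isometry. As \(\xi\) has rank at most \(k\), some nonexpansive linear map \(\rho : \R^n \to \R^k\) is isometric on the range of \(D\varphi(y) \circ \xi\). Let \(\theta(z) = (1 - \abs{z})_+^2\, z\) for \(z \in \R^n\). This map is of class \(C^1\), it vanishes for \(\abs{z} \ge 1\), and \(D\theta(0) = \mathrm{id}\). For \(\abs{z} \le 1\), the matrix \(D\theta(z)\) is symmetric with eigenvalues among \((1 - \abs{z})^2\) and \((1 - \abs{z})(1 - 3\abs{z})\), so \(\abs{D\theta}_{\Lin} \le 1\). For small \(r > 0\), the map \(f_r = r\,\rho(\theta(\varphi/r))\), extended by \(0\), belongs to \(C^1_c(N,\R^k)\) and satisfies
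\[
 \abs{Df_r \circ \xi} = \abs{\xi}, \qquad \abs{f_r}_{\Lip} \le c_r := \sup_{\{\abs{\varphi} \le r\}} \abs{D\varphi}_{\Lin}.
\]
Thus \(f_r/c_r \in \mathcal{F}\), and \(c_r \to 1\) as \(r \to 0\).
\end{proof}

For the last assertion we use Nikodym's theorem \cite[\S 4.9.2]{eg}: if \(v\) is a weakly differentiable function on an open cube \(Q \subset \R^m\) and \(e \in \R^m \setminus \{0\}\), then on almost every line parallel to \(e\), \(v\) agrees almost everywhere with a locally absolutely continuous function whose derivative is \(Dv[e]\). We parametrize the trace of such a line on \(Q\) by \(t \in I \mapsto x + te\), where \(I\) is an open interval, and we regard functions on \(Q\) as functions on \(I\).

\begin{lemme}[Restriction to lines]\label{lemLines}
Let \(N\) be complete, let \(u \in \dot{W}^{1,1}(Q,N)\) and let \(e \in \R^m \setminus \{0\}\). On almost every line parallel to \(e\), the map \(u\) agrees almost everywhere with a locally absolutely continuous curve \(\gamma : I \to N\), and \(\gamma' = Du[e]\) almost everywhere.
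\end{lemme}

\begin{proof}
Let \(N^+ = N \cup \{\infty\}\) be the one-point compactification. Adding countably many bump functions to the components of the maps \(\varphi_i\), we get a sequence \((h_j)_{j \in \N}\) in \(C^1_c(N,\R)\) which, with \(h_j(\infty) = 0\), separates the points of \(N^+\). By compactness, \(H = (h_j)_{j \in \N}\) is a homeomorphism from \(N^+\) onto a closed subset of \(\R^{\N}\).

On almost every line, \(\abs{Du[e]}\) is integrable and each \(h_j \circ u\) agrees almost everywhere with a locally absolutely continuous function \(a_j\) such that \(a_j' = Dh_j \circ Du[e]\). The continuous curve \((a_j)_{j \in \N}\) lies in the closed set \(H(N^+)\) almost everywhere, hence everywhere. It is therefore equal to \(H \circ \gamma\), where \(\gamma : I \to N^+\) is continuous and \(\gamma = u\) almost everywhere.

In the charts \(\varphi_i\vert_{U_i}\), the coordinates of \(\gamma\) are among the \(a_j\). So on the nonempty open set \(J = \gamma^{-1}(N)\), the curve \(\gamma\) is locally absolutely continuous and \(\gamma' = Du[e]\). In particular it has finite length on each component of \(J\). If a component had an endpoint \(t \in I\), then \(\gamma\) would have a one-sided limit in \(N\) at \(t\), by completeness, whereas \(\gamma(t) = \infty\). Hence \(J = I\).
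\end{proof}

\begin{proof}[Proof of proposition~\ref{propNorm}]
By \eqref{eqChain}, (i) implies (ii), which clearly implies (iii). If (iii) holds, then \(u\) is colocally weakly differentiable, and by lemma~\ref{lemNorming},
\[
 \abs{Du} = \sup_{f \in \mathcal{F}} \abs{D(f \circ u)} \le w \qquad \text{almost everywhere.}
\]

The last assertion is local, so we work in a chart, on a cube \(Q = (0,1)^m\) where \(u \in \dot{W}^{1,1}(Q,N)\). Set \(v = f \circ u\) and \(\Lambda = \abs{f}_{\Lip}\). By lemma~\ref{lemLines}, on almost every line parallel to a given vector \(e\), the map \(v\) agrees almost everywhere with \(f \circ \gamma\), which is absolutely continuous and satisfies \(\abs{(f \circ \gamma)'} \le \Lambda \abs{Du[e]}\). Going from \(x\) to \(z\) one coordinate at a time, as in \cite[lemma 2.2]{bpvs}, we obtain
\[
 \int_Q \int_Q \abs{v(x) - v(z)}\,dx\,dz \le \Lambda \sum_{j=1}^m \int_Q \abs{Du[e_j]} < \infty,
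\]
so that \(v\) is integrable on \(Q\). Integrating by parts on each line then gives, for every test map \(\zeta\),
\[
 \Bigl\lvert \int_Q \psh{v}{D\zeta[e]} \Bigr\rvert \le \Lambda \int_Q \abs{\zeta}\,\abs{Du[e]}.
\]
By the duality between \(L^1\) and \(L^\infty\) for the measure \(\abs{Du[e]}\,dx\), the distributional derivative of \(v\) along \(e\) is a function bounded by \(\Lambda \abs{Du[e]}\). Thus \(v\) is weakly differentiable. At almost every \(x\), the inequality \(\abs{Dv(x)[e]} \le \Lambda \abs{Du(x)[e]}\) holds for all rational \(e\), hence for all \(e\). Summing the squares over an orthonormal basis of \(T_xM\) gives \(\abs{Dv} \le \Lambda\abs{Du} \le \Lambda w\).
\end{proof}

\subsection{Comparison with the other definitions}

\begin{propo}[Embedded and metric definitions]\label{propEquivalence}
Let \(N\) be complete and let \(\iota : N \to \tilde N\) be an isometric embedding. For a measurable map \(u : M \to N\), the following are equivalent:
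\begin{enumerate}[(i)]
\item \(u \in \Wp(M,N)\);
\item \(\iota \circ u \in \Wp(M,\tilde N)\);
\item there is \(w \in L^p(M)\) such that for every Lipschitz function \(f : N \to \R\), \(f \circ u\) is weakly differentiable and \(\abs{D(f \circ u)} \le \abs{f}_{\Lip}\,w\) almost everywhere.
\end{enumerate}
When \(\tilde N = \R^\nu\), they hold exactly when \(u\) belongs to the space \eqref{eqEmbedded}.
\end{propo}

\begin{proof}
By proposition~\ref{propNorm}, (i) implies (iii). Conversely, applying (iii) to the components of \(f \in C^1_c(N,\R^n)\) and using proposition~\ref{propNorm}, we get \(\abs{Du} \le \sqrt{n}\,w\).

Under (i), the map \(\iota \circ u\) is colocally weakly differentiable, because \(h \circ \iota\) is Lipschitz for every \(h \in C^1_c(\tilde N,\R)\). Under (ii), the map \(u\) is colocally weakly differentiable, because every \(f \in C^1_c(N,\R)\) can be written as \(h \circ \iota\) with \(h \in C^1_c(\tilde N,\R)\), using submanifold charts and a partition of unity. In both cases, proposition~\ref{propExistence} applied to the functions \(h \circ \iota\) shows that \(D\iota \circ Du\) is the colocal weak derivative of \(\iota \circ u\). Hence \(\abs{D(\iota \circ u)} = \abs{Du}\), and (i) and (ii) are equivalent.

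When \(\tilde N = \R^\nu\), (i) implies \eqref{eqEmbedded} by proposition~\ref{propNorm} with \(f = \iota\), and \eqref{eqEmbedded} implies (ii) by the Euclidean chain rule.
\end{proof}

Completeness of \(N\) was not used in deducing (i) from the other conditions. The example after proposition~\ref{propNorm} shows that it cannot be dropped in the converse direction.

\section{Distances between Sobolev maps}

\subsection{Concordant distances}
We identify \(M \times N\) with the zero section of \(E\), and denote by \(\pi : E \to M \times N\) the projection.

\begin{de}
A distance \(d\) that induces the topology of \(E\) is \emph{concordant} when there is \(\kappa > 0\) such that for all \(\xi,\eta \in E\),
\[
 d(\pi\xi,\pi\eta) \le d(\xi,\eta) \qquad \text{and} \qquad \kappa^{-1}\abs{\xi} \le d(\xi,\pi\xi) \le \kappa\abs{\xi}.
\]
For \(u,v \in \Wp(M,N)\), we then write \(d(u,v) = d(\pi Du,\pi Dv)\) and
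\[
 \dW(u,v) = \norm{d(Du,Dv)}_{L^p(M)} \in [0,\infty].
\]
\end{de}

The triangle inequality gives
\begin{gather}
 \abs{\xi} \le \kappa\bigl(d(\xi,\eta) + d(\eta,\pi\eta) + d(\pi\eta,\pi\xi)\bigr) \le 2\kappa\,d(\xi,\eta) + \kappa^2\abs{\eta}, \label{eqNormBound}\\
 d(\pi\xi,\pi\eta) \le d(\xi,\eta) \le d(\pi\xi,\pi\eta) + \kappa\abs{\xi} + \kappa\abs{\eta}. \label{eqDistanceBound}
\end{gather}

The main examples in \cite{cvs} are the geodesic distances of the Sasaki and Cheeger--Gromoll metrics. If \(\sigma_h\) and \(\sigma_v\) are the horizontal and vertical parts of \(\sigma \in T_\xi E\) for the Levi-Civita connections, these metrics are
\[
 \abs{\sigma_h}^2 + \abs{\sigma_v}^2 \qquad \text{and} \qquad \abs{\sigma_h}^2 + \frac{\abs{\sigma_v}^2 + \psh{\sigma_v}{\xi}^2}{1 + \abs{\xi}^2}.
\]
Both are at least \(\abs{\sigma_h}^2\) and, for \(\xi \ne 0\), at least \(\psh{\sigma_v}{\xi}^2/\abs{\xi}^2\), so \(\pi\) and \(\abs{\cdot}\) are nonexpansive. The zero section preserves lengths, and the segment from \(\pi\xi\) to \(\xi\) has length \(\abs{\xi}\). Both distances are therefore concordant, and they restrict to \(d_N\) on each \(\{x\} \times N\).

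For an isometric embedding \(\iota : N \to \R^\nu\), pulling back the Sasaki distance of \(T^*M \otimes T\R^\nu\) by \(\xi \mapsto D\iota \circ \xi\) gives another concordant distance. For it, \(\{x\} \times N\) is complete when \(\iota(N)\) is closed.

\subsection{Completeness}

\begin{propo}[Completeness]\label{propComplete}
If \(d\) is concordant and \((\{x\} \times N,d)\) is complete for almost every \(x \in M\), then \((\Wp(M,N),\dW)\) is complete.
\end{propo}

\begin{proof}
It suffices to find a limit for a sequence \((u_\ell)_{\ell \in \N}\) with \(\sum_{\ell} \dW(u_\ell,u_{\ell+1}) < \infty\). The functions \(G_\ell = \sum_{j \ge \ell} d(Du_j,Du_{j+1})\) belong to \(L^p(M)\) and tend to \(0\) in that space. By \eqref{eqNormBound},
\[
 \abs{Du_\ell} \le w := 2\kappa\,G_0 + \kappa^2\abs{Du_0} \in L^p(M).
\]
At almost every \(x\) we have \(w(x) < \infty\), so \((Du_\ell(x))_{\ell \in \N}\) is a Cauchy sequence. Its projection on \(\{x\} \times N\) is Cauchy too, and \(u_\ell(x)\) converges to a point \(u(x)\). The vectors \(Du_\ell(x)\) have bounded norms and convergent base points, so they stay in a compact subset of \(E\). Hence they converge to some \(\upsilon(x) \in \Lin(T_xM,T_{u(x)}N)\). The maps \(u\) and \(\upsilon\) are measurable.

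For \(f \in C^1_c(N,\R)\), we have almost everywhere
\[
 f \circ u_\ell \to f \circ u \qquad \text{and} \qquad D(f \circ u_\ell) = Df \circ Du_\ell \to Df \circ \upsilon.
\]
These sequences are dominated by \(\sup\abs{f}\) and \(\abs{f}_{\Lip}\,w\), so they converge in \(L^1_{\mathrm{loc}}\). Thus \(f \circ u\) has the weak derivative \(Df \circ \upsilon\). By definition, \(u\) is colocally weakly differentiable and \(Du = \upsilon\). Finally, \(\abs{Du} \le w\) and \(d(Du_\ell,Du) \le G_\ell\).
\end{proof}

In \cite[proposition 4.20]{cvs} the distance \(d\) is called continuous. This has to be read as inducing the topology. Indeed, let \(M = (0,1)\) and \(N = \R\). The figure-eight curve \(c(y) = (y,y^3)/(1 + y^4)\) is injective and has a compact image. The continuous distance \(\abs{x - x'} + \abs{c(y) - c(y')} + \abs{\xi - \xi'}\) on \(E\) satisfies all the other assumptions. The maps \(u_\ell(x) = x + \ell\) form a Cauchy sequence, whose limit would satisfy both \(u = 0\) and \(u' = 1\).

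\subsection{Convergent sequences}

\begin{propo}[Description of the convergence]\label{propConvergence}
Let \(d\) be concordant and let \(u_\ell, u \in \Wp(M,N)\). Then \(\dW(u_\ell,u) \to 0\) if and only if \(d(u_\ell,u) \to 0\) and \(\abs{Du_\ell} \to \abs{Du}\) in \(L^p(M)\).
\end{propo}

The topology thus depends on \(d\) only through its restrictions to the sets \(\{x\} \times N\). In particular, it is the same for the Sasaki and Cheeger--Gromoll distances. Since \(\dW(u_\ell,u) \to 0\) forces \(Du_\ell \to Du\) locally in measure, the proposition contains \cite[proposition 4.19]{cvs}. The next lemma takes the place of the Balder--Visintin criterion.

\begin{lemme}[From the norms to the derivatives]\label{lemRadonRiesz}
Let \(u_\ell\) and \(u\) be colocally weakly differentiable. Assume that \(u_\ell \to u\) and \(\abs{Du_\ell} \to \abs{Du}\) almost everywhere, and that \(\abs{Du_\ell} \le w\) for some \(w \in L^1_{\mathrm{loc}}(M)\). Then a subsequence of \((Du_\ell)_{\ell \in \N}\) converges almost everywhere to \(Du\).
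\end{lemme}

\begin{proof}
We may assume that \(w \ge 1\). By a diagonal argument, it suffices to work on a set \(A = L \cap u^{-1}(K)\), where \(L \subseteq M\) and \(K \subset U_i\) are compact. With \(\varphi = \varphi_i\), we define on \(A\)
\[
 \xi_\ell = D\varphi(u)^{-1} \circ D(\varphi \circ u_\ell) = D\varphi(u)^{-1} \circ D\varphi(u_\ell) \circ Du_\ell,
\]
which lies in the same fibre as \(Du\). We have \(\abs{\xi_\ell} \le Cw\) and, by the continuity of the metric of \(N\), \(\abs{\xi_\ell} \to \abs{Du}\) almost everywhere on \(A\).

Since \(\varphi \circ u_\ell \to \varphi \circ u\) in \(L^1_{\mathrm{loc}}\), the derivatives \(D(\varphi \circ u_\ell)\) converge to \(D(\varphi \circ u)\) against test fields. Being dominated by a multiple of \(w\), they also converge against every bounded measurable field with compact support. As \(Du/w\) and \(D\varphi(u)^{-1}\) are bounded on \(A\), this gives \(\int_A \psh{\xi_\ell}{Du}/w \to \int_A \abs{Du}^2/w\). By dominated convergence,
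\[
 \int_A \frac{\abs{\xi_\ell - Du}^2}{w} = \int_A \frac{\abs{\xi_\ell}^2 + \abs{Du}^2}{w} - 2\int_A \frac{\psh{\xi_\ell}{Du}}{w} \to 0.
\]
Along a subsequence, \(\xi_\ell \to Du\) almost everywhere on \(A\). Together with \(u_\ell \to u\), this is the convergence \(Du_\ell \to Du\) read in the chart \(\varphi\vert_{U_i}\).
\end{proof}

\begin{proof}[Proof of proposition~\ref{propConvergence}]
In both directions, it suffices to show that every subsequence has a further subsequence along which the conclusion holds. We may thus assume that the sequences that converge in \(L^p(M)\) by hypothesis also converge almost everywhere and are dominated in \(L^p(M)\).

If \(d(Du_\ell,Du) \to 0\) in this sense, then \(d(u_\ell,u) \to 0\) and \(\abs{Du_\ell} \to \abs{Du}\) almost everywhere, and these sequences are dominated by \eqref{eqDistanceBound} and \eqref{eqNormBound}. Conversely, lemma~\ref{lemRadonRiesz} gives \(d(Du_\ell,Du) \to 0\) almost everywhere along a subsequence, which is dominated by \eqref{eqDistanceBound}. In each case we conclude by dominated convergence.
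\end{proof}

\begin{thebibliography}{99}

\bibitem{ambrosio} L. Ambrosio, \emph{Metric space valued functions of bounded variation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{17} (1990), 439--478.

\bibitem{balder} E. J. Balder, \emph{On weak convergence implying strong convergence in \(L_1\)-spaces}, Bull. Austral. Math. Soc. \textbf{33} (1986), 363--368.

\bibitem{bastug} M. Ba\c{s}tu\u{g}, \emph{Rigidity of codimension-1 isometric immersions in complete manifolds}, arXiv:2604.11130 (2026).

\bibitem{bbggpv} Ph. B\'enilan, L. Boccardo, T. Gallou\"et, R. Gariepy, M. Pierre and J. L. V\'azquez, \emph{An \(L^1\)-theory of existence and uniqueness of solutions of nonlinear elliptic equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{22} (1995), 241--273.

\bibitem{bpvs} P. Bousquet, A. C. Ponce and J. Van Schaftingen, \emph{Density of bounded maps in Sobolev spaces into complete manifolds}, Ann. Mat. Pura Appl. (4) \textbf{196} (2017), 2261--2301; arXiv:1501.07136.

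\bibitem{chiron} D. Chiron, \emph{On the definitions of Sobolev and BV spaces into singular spaces and the trace problem}, Commun. Contemp. Math. \textbf{9} (2007), 473--513.

\bibitem{cvs} A. Convent and J. Van Schaftingen, \emph{Intrinsic colocal weak derivatives and Sobolev spaces between manifolds}, arXiv:1312.5858 (December 2013); published, with a different numbering, in Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{16} (2016), 97--128.

\bibitem{cvs2} A. Convent and J. Van Schaftingen, \emph{Higher order weak differentiability and Sobolev spaces between manifolds}, arXiv:1702.07171 (2017).

\bibitem{eg} L. C. Evans and R. F. Gariepy, \emph{Measure theory and fine properties of functions}, CRC Press, Boca Raton, 1992.

\bibitem{gps} N. Gigli, E. Pasqualetto and E. Soultanis, \emph{Differential of metric valued Sobolev maps}, J. Funct. Anal. \textbf{278} (2020), 108403.

\bibitem{ht} P. Haj\l asz and J. T. Tyson, \emph{Sobolev Peano cubes}, Michigan Math. J. \textbf{56} (2008), 687--702.

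\bibitem{mm} M. Marcus and V. J. Mizel, \emph{Absolute continuity on tracks and mappings of Sobolev spaces}, Arch. Rational Mech. Anal. \textbf{45} (1972), 294--320.

\bibitem{nash} J. Nash, \emph{The imbedding problem for Riemannian manifolds}, Ann. of Math. (2) \textbf{63} (1956), 20--63.

\bibitem{reshetnyak} Yu. G. Reshetnyak, \emph{Sobolev-type classes of functions with values in a metric space}, Siberian Math. J. \textbf{38} (1997), 567--583.

\bibitem{visintin} A. Visintin, \emph{Strong convergence results related to strict convexity}, Comm. Partial Differential Equations \textbf{9} (1984), 439--466.

\end{thebibliography}

\end{document}
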